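\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,float}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{dfn}{Definition}
\newtheorem{op}{Open problem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{fact}{Fact}

\newcommand{\T}{\mathrm{T}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\lnat}{\mathcal{L}_{\nat}}
\newcommand{\lt}{\mathcal{L}_{\T}}
\newcommand{\corn}[1]{\ulcorner #1\urcorner}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\PAT}{\mathrm{PAT}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\ACA}{\mathrm{ACA}_0}
\newcommand{\W}{\mathrm{W}}
\newcommand{\KF}{\mathrm{KF}}
\newcommand{\Base}{\mathrm{Base}}
\newcommand{\UI}{\mathrm{UI}}
\newcommand{\ar}{\mathrm{ar}}
\newcommand{\Grid}{\mathrm{Grid}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\hh}{\mathsf{h}}
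\newcommand{\vv}{\mathsf{v}}
\newcommand{\lm}{\mathsf{l}}
\newcommand{\Dia}{\Diamond}

\title{Schematic theories of truth: \\ the range of their strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many axioms for self-applicable truth are schemata: formulae of propositional modal logic, asserted of all sentences, with the box read as `is true'. The theories that Friedman and Sheard assembled from such axioms and a few quantifier principles and rules are at most as strong as $\mathrm{ID}_1$. In this paper, we ask which arithmetical theories arise when arbitrary schemata are allowed. Over a base theory without quantifier principles, we obtain exactly the extensions of $\PA$ by a $\Pi_1$-sentence. Over a conservative base theory containing the principle U-Inf, we obtain every recursively enumerable theory that includes the arithmetical theorems of $\KF$. One schema in one letter suffices for this, and the resulting theory of truth has a standard model whenever the given arithmetical theory is true. The same arithmetical theories arise, from a schema in two letters, if the rule of $\T$-Introduction may be applied to the schema.
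\end{abstract}

\section{Introduction}

A classical theory of self-applicable truth must give up some of Tarski's biconditionals. Friedman and Sheard \cite{fs} investigated what can be kept instead. They listed twelve axioms and rules, and found that there are nine maximal consistent combinations over a weak base theory. Typical axioms on their list say that no sentence is true together with its negation, or that if a sentence is true, then it is true that it is true. We call such axioms \emph{schemata}. A schema is a formula of propositional modal logic, asserted of all sentences alike. It mentions no property of numbers and singles out no class of sentences. The list also contains two quantifier principles. One of them, U-Inf, says that a universal sentence is true if all its instances are.

The strength of the nine theories is known through the work of Friedman and Sheard, Cantini \cite{cantini90}, Halbach \cite{halbach94}, and Leigh and Rathjen \cite{lr}. It ranges from $\PA$ to the theory $\mathrm{ID}_1$ of one inductive definition. Leigh \cite{leigh} also isolated ten principles, U-Inf not among them, all of whose consistent combinations are conservative over $\PA$. These results suggest that schematic theories of truth have a ceiling, and that they owe their strength to quantifier principles. But they concern a fixed finite list, and they leave the general problem open: \emph{which arithmetical theories can be obtained from schemata about truth?}

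For sets of Tarski biconditionals, the corresponding problem is settled by McGee's trick \cite{mcgee92}: every sentence is equivalent to some biconditional. Great strength can also be obtained from the biconditionals for a syntactically defined class of formulae, as in Schindler \cite{schindler}. Both methods depend on selecting the instances. A schema allows no selection, and has to hold of the Liar as of any other sentence.

In this paper, we show that schemata are nevertheless almost unconstrained. We work over two theories, both conservative over $\PA$. The first, $\Base$, is a version of the Friedman--Sheard base theory. The second, $\UI$, results from adding U-Inf and closing under the rule of $\T$-Introduction. We prove the following:

\begin{itemize}
\item The arithmetical parts of the extensions of $\Base$ by a schema are exactly the theories $\PA+\pi$ with $\pi$ a $\Pi_1$-sentence (Theorem~\ref{thm:base}). So there is no bound on consistency strength, even without quantifier principles.
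\item Every r.e.\ arithmetical theory $S$ that contains the arithmetical theorems of the Kripke--Feferman theory $\KF$ is the arithmetical part of an extension of $\UI$ by a schema in one letter. If $S$ is true, this extension has a standard model (Theorem~\ref{thm:main}).
\item The same theories $S$ are obtained when the schema is placed within the scope of $\T$-Introduction (Theorem~\ref{thm:nec}).
\end{itemize}

Several of our tools are borrowed. The coding of several modalities by one goes back to Thomason \cite{thomason74}, who also showed that validity on Kripke frames has the power of second-order logic \cite{thomason75}. Tilings with a recurrence condition are due to Harel \cite{harel}. In a theory of truth, however, no frame is given, and the letters range over sentences rather than sets of worlds. We recover a standard grid inside the theory by the argument of McGee's $\omega$-inconsistency theorem \cite{mcgee85}. Our upper bounds use the possible-worlds semantics of Halbach, Leitgeb and Welch \cite{hlw}.

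\section{Preliminaries}

\subsection{Notation}

The language $\lnat$ is that of arithmetic, with symbols for the finitely many primitive recursive syntactic operations used below. $\Q$ is Robinson's arithmetic with the defining equations of these symbols, and $\PA$ includes $\Q$. We put $\lt:=\lnat\cup\{\T\}$, and $\PAT$ is $\PA$ with induction for $\lt$. We identify expressions with their codes. The quantifier $\forall A$ ranges over $\lt$-sentences, $\bar n$ is the numeral of $n$, and $\corn{A}$ is the numeral of $A$. We use without comment that $\PA$ proves the $\Sigma_1$-completeness of $\Q$. For a theory $U$, we write $U^{\ar}$ for the set of $\lnat$-sentences it proves. An \emph{arithmetical theory} is a deductively closed set of $\lnat$-sentences.

A \emph{truth set} is a set of $\lnat$-sentences satisfying Tarski's clauses. Let $\W$ be $\ACA$ with arithmetical transfinite recursion along $\omega^3$ (see \cite{simpson} for these notions). $\W$ proves that there is a unique truth set, which we call $\Tr$. Since $\KF$ has the arithmetical strength of arithmetical comprehension iterated below $\varepsilon_0$ \cite{cantini89,feferman}, we have $\W^{\ar}\subseteq\KF^{\ar}$.

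\subsection{Schematic theories of truth}

Modal formulae are built from letters $p,q,r,\dots$ and $\top$ by the connectives and $\Box$, with $\Dia:=\neg\Box\neg$. For a modal formula $\beta(\vec p)$ and sentences $\vec A$, the sentence $\beta(\vec A)$ is obtained by substituting $\vec A$ for $\vec p$ and reading $\Box B$ as $\T\corn{B}$.

\begin{dfn}
A \emph{schema} is a modal formula $\alpha(\vec p)$ that is a Boolean combination of formulae $\Box\beta_1,\dots,\Box\beta_n$. The sentence $\forall\alpha$ says that, for all $\vec A$, the same Boolean combination of $\T(\beta_1(\vec A)),\dots,\T(\beta_n(\vec A))$ holds. We write $U+\alpha$ for $U+\forall\alpha$.
\end{dfn}

For example, the Friedman--Sheard axioms T-Rep, T-Del and T-Comp are the schemata $\Box p\to\Box\Box p$, $\Box\Box p\to\Box p$ and $\Box p\vee\Box\neg p$. We shall not need principles such as $\Box p\to p$, in which a letter occurs outside every box.

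\begin{dfn}
The theory $\Base$ consists of $\PAT$ and:\footnote{Friedman and Sheard use primitive recursive arithmetic where we use $\Q$. This makes no difference to our proofs.}
\begin{description}
\item[(B1)] $\forall A\,(\mathrm{Bew}_{\Q}(A)\to\T(A))$, where provability is taken in the language $\lt$;
\item[(B2)] $\forall A\forall B\,(\T(A\to B)\to(\T(A)\to\T(B)))$.
\end{description}
The theory $\UI$ is obtained by adding the following axiom and rule:
\begin{description}
\item[(U-Inf)] $\forall\varphi(x)\,\big(\forall n\,\T(\varphi(\bar n))\to\T(\forall x\varphi)\big)$;
\item[(T-Intro)] from a sentence $A$, infer $\T\corn{A}$.
\end{description}
In $\UI+\alpha$, the rule applies only to theorems of $\UI$. We write $\UI[\alpha]$ for the closure of $\UI+\alpha$ under the rule.
\end{dfn}

The following two observations are standard in kind. They show that not every extension of $\PA$ can arise over $\UI$, so that some lower threshold is needed in our main theorem.

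\begin{lemma}\label{lem:truthset}
$\UI+\neg\T\corn{\bot}$ proves that $\T_0:=\{A\in\lnat \mid \T(A)\}$ is a truth set.
\end{lemma}

\begin{proof}
By induction on $A\in\lnat$, we have $\T(A)\vee\T(\neg A)$. Atomic sentences are decided by $\Q$. For $\forall x\varphi$, either all instances are in $\T$ and U-Inf applies, or the negation of an instance is in $\T$. Since $\T$ is consistent and closed under logic and U-Inf, Tarski's clauses follow.
\end{proof}

\begin{prop}\label{prop:gap}
For every schema $\alpha$, either $\UI[\alpha]$ is conservative over $\PA$, or $\UI+\alpha$ proves $\neg\T\corn{\bot}$ and hence $\mathrm{Con}(\PA)$.
\end{prop}

\begin{proof}
Suppose that $\alpha$ comes out true when all $\Box\beta_i$ are true. Then we can interpret $\UI[\alpha]$ in $\PA$ by reading $\T$ as `is a sentence'. Otherwise, $\forall\alpha$ implies that some sentence is not in $\T$. So $\bot$ is not, and Lemma~\ref{lem:truthset} applies.
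\end{proof}

\subsection{Tilings and frames}\label{sec:frames}

A \emph{tile system} $\mathcal{T}$ consists of a set of tiles $C=\{1,\dots,s\}$, a tile $c_0$, relations $H,V\subseteq C^2$, and a set $F\subseteq C$ such that $c\in F$ and $(c,c')\in V$ imply $c'\in F$. A \emph{tiling} of $\nat^2$, or of a square $\{0,\dots,n\}^2$, is a map $\tau$ from that set into $C$ such that, wherever defined,
\[
\tau(0,0)=c_0,\qquad (\tau(i,j),\tau(i+1,j))\in H,\qquad (\tau(i,j),\tau(i,j+1))\in V.
\]
A tiling of $\nat^2$ is \emph{accepting} if $\forall i\,\exists j\ \tau(i,j)\in F$.

\begin{fact}[cf.~\cite{bgg,harel}]\label{fact:tiles}
\leavevmode
\begin{enumerate}
\item For each $\Pi_1$-sentence $\pi$, there is a tile system such that $\PA$ proves: $\pi$ holds iff every square has a tiling.
\item From each $\Sigma^1_1$-sentence $\psi$, one can compute a tile system such that $\ACA$ proves: $\psi$ holds iff there is an accepting tiling.
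\end{enumerate}
\end{fact}

Both items come from the usual representation of Turing machine runs, in which row $j$ is the tape at time $j$. For item 1, use a machine that halts on finding a counterexample to $\pi$. For item 2, write $\psi$ as $\exists X\forall i\exists j\,R(X,i,j)$ with $R$ bounded, by the normal form theorem \cite[Lemma V.1.4]{simpson}. Use a machine with an arbitrary $X$ on a read-only track. For $i=0,1,\dots$ in turn, it searches for a witness $j$ and then puts a permanent mark on cell $i$. Let $F$ be the set of marked tiles.

Next we code three relations by one. Let $X$ be a set with binary relations $R_{\hh},R_{\vv},R_{\lm}$ and finitely many subsets $X_c$, called \emph{colours}. Identify the labels $*,\hh,\vv,\lm$ and the colours with the numbers $0,\dots,k-1$.

\begin{dfn}
The Kripke frame $\mathcal{F}(X)$ has the following points:
\begin{itemize}
\item markers $m_0,\dots,m_k$, where $m_0$ sees nothing and $m_{n+1}$ sees only $m_n$;
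\item each $x\in X$, which sees $m_k$, $m_*$, the $m_c$ with $x\in X_c$, and all points $(d,x,y)$;
\item a point $(d,x,y)$ whenever $d\in\{\hh,\vv,\lm\}$ and $xR_dy$, which sees $m_k$, $m_d$ and $y$;
\item a root $\rho$, which sees all other points.
\end{itemize}
For $n<k$ and $d\in\{\hh,\vv,\lm\}$, we define modal formulae
\[
\chi_n:=\Dia^{k+1}\top\wedge\Dia(\Dia^n\top\wedge\Box^{n+1}\bot),\qquad
d\beta:=\chi_*\wedge\Dia(\chi_d\wedge\Dia(\chi_*\wedge\beta)).
\]
\end{dfn}

\begin{lemma}\label{lem:frame}
Let $w\neq\rho$, and fix any valuation. Then $\chi_*$ holds at $w$ iff $w\in X$, and $\chi_c$ holds at $w$ iff $w\in X_c$. Moreover, $d\beta$ holds at $w$ iff $w\in X$ and $\beta$ holds at some $y$ with $wR_dy$.
\end{lemma}

\begin{proof}
Every point other than a marker sees $m_k$. So $\Dia^{k+1}\top$ fails exactly at the markers, and $\Dia^n\top\wedge\Box^{n+1}\bot$ holds exactly at $m_n$. Thus $\chi_n$ holds exactly at the non-markers that see $m_n$. The claims follow.
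\end{proof}

When $X$ includes $\nat^2$, we always take $R_{\hh}$ to consist of the pairs $((i+1,j),(i,j))$, and $R_{\vv}$ of the pairs $((i,j+1),(i,j))$. The following formula is then valid at every point other than the root.

\begin{dfn}
$\Grid(p)$ is the conjunction of:
\begin{description}
\item[(G1)] $\neg(\hh p\wedge\hh\neg p)\wedge\neg(\vv p\wedge\vv\neg p)$;
\item[(G2)] $\hh\vv p\leftrightarrow\vv\hh p$;
\item[(G3)] $\hh\top\wedge\vv\top\to\hh\vv\top$.
\end{description}
We put $x_i:=\hh^i\top\wedge\neg\hh^{i+1}\top$, $y_j:=\vv^j\top\wedge\neg\vv^{j+1}\top$ and $g_{i,j}:=x_i\wedge y_j$.
\end{dfn}

\section{The theories $\Base+\alpha$}\label{sec:base}

We start with the case in which there is no quantifier principle, where the answer is complete.

\begin{thm}\label{thm:base}
An arithmetical theory is of the form $(\Base+\alpha)^{\ar}$ for a schema $\alpha$ iff it is axiomatized by $\PA+\pi$ for a $\Pi_1$-sentence $\pi$.
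\end{thm}

\subsection{The algebra of sentences}\label{sec:algebra}

Let $\iota$ be the schema $\Box(\Box(p\to q)\to(\Box p\to\Box q))$. In this subsection we reason in
\[
\Base+(\Box p\to\Box\Box p)+\iota+\Box\Grid(p).
\]
For sentences $a,b$, write $a\le b$ for $\T(a\to b)$, and $a=b$ for $a\le b\wedge b\le a$. Write $1,0$ for $\top,\bot$. These relations are expressed by $\lt$-formulae, so induction is available for statements about them.

By B1 and B2, the sentences form a Boolean algebra modulo $=$, and $\Q$-equivalent sentences are equal. If $a\le b$, then $\Box(a\to b)=1$ by T-Rep, so $\Box a\le\Box b$ by $\iota$. In the same way, $\Box1=1$ and $\Box(a\wedge b)=\Box a\wedge\Box b$. Hence $\hh,\vv,\lm$ are monotone operations that preserve $0$ and binary joins. For $d\in\{\hh,\vv\}$, G1 then yields
\begin{equation}\label{eq:func}
d\neg a=d1\wedge\neg da,\qquad d(a\wedge b)=da\wedge db.
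\end{equation}

\begin{lemma}\label{lem:cells}
The $g_{i,j}$ are pairwise disjoint. For all $i,j$,
\[
\hh g_{i,j}=g_{i+1,j},\qquad \vv g_{i,j}=g_{i,j+1},\qquad g_{0,j}\le\neg\hh1,\qquad g_{i,0}\le\neg\vv1.
\]
\end{lemma}

\begin{proof}
The sequences $\hh^i1$ and $\vv^j1$ decrease, which gives disjointness. The two inequalities hold by definition. By G2 and G3, $\hh\vv1=\vv\hh1=\hh1\wedge\vv1$. We claim that $\hh\vv^j1=\hh1\wedge\vv^j1$. This is trivial for $j=0$, and the induction step is
\[
\hh\vv^{j+1}1=\vv\hh\vv^j1=\vv(\hh1\wedge\vv^j1)=\vv\hh1\wedge\vv^{j+1}1=\hh1\wedge\vv^{j+1}1.
\]
Now \eqref{eq:func} gives $\hh y_j=\hh1\wedge y_j$ and $\hh x_i=x_{i+1}\le\hh1$. So $\hh g_{i,j}=g_{i+1,j}$. The case of $\vv$ is symmetric.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:base}}

\begin{lemma}\label{lem:pi}
For every schema $\alpha$, there is a $\Pi_1$-sentence $\pi$ such that $\PA+\pi$ axiomatizes $(\Base+\alpha)^{\ar}$.
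\end{lemma}

\begin{proof}
Take the numerical instances of B1, B2 and $\forall\alpha$, evaluate their arithmetical parts, and regard each $\T(\bar n)$ as a propositional atom. This gives an r.e.\ set of propositional formulae. Let $\pi$ say that each finite stage of its enumeration is satisfiable. $\Base+\alpha$ proves $\pi$, since by induction every initial segment of $\T$ is coded. Conversely, $\PA+\pi$ defines the leftmost satisfying assignment by an arithmetical formula. Substituting that formula for $\T$ interprets $\Base+\alpha$ in $\PA+\pi$ and leaves $\lnat$ fixed.
\end{proof}

For the converse, fix $\pi$ and a tile system as in Fact~\ref{fact:tiles}(1). Use the tiles as colours. Let $\zeta$ be the conjunction of $\chi_*\to\bigvee_c\chi_c$ and of
\[
\neg(g_{0,0}\wedge\chi_c)\ \text{ for }c\ne c_0,\qquad
\neg(\chi_{c'}\wedge\hh\chi_c)\ \text{ for }(c,c')\notin H,\qquad
\neg(\chi_{c'}\wedge\vv\chi_c)\ \text{ for }(c,c')\notin V.
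\]
Let $\alpha$ be the conjunction of T-Rep, $\iota$, $\Box\Grid(p)$, $\Box\zeta$, and
\begin{equation}\label{eq:exist}
\Dia(\chi_*\wedge g_{0,0}),\qquad \Dia(\chi_*\wedge p)\to\Dia\hh p\wedge\Dia\vv p.
\end{equation}

\begin{lemma}\label{lem:baselower}
$\Base+\alpha\vdash\pi$.
\end{lemma}

\begin{proof}
We argue in the theory. Fix $n$ and put $u:=\chi_*\wedge g_{n,n}$. For $d\in\{\hh,\vv\}$ we have $da=d(\chi_*\wedge a)\le\chi_*$. So \eqref{eq:exist}, Lemma~\ref{lem:cells} and induction give $u\neq0$.

For $i,j\le n$, let $D_{i,j}:=\hh^{n-i}\vv^{n-j}$. These operations preserve $0$ and binary joins and meets, and
\[
u=D_{i,j}(\chi_*\wedge g_{i,j})\le\bigvee_cD_{i,j}(g_{i,j}\wedge\chi_c).
\]
Choosing one disjunct for each $(i,j)$ in turn, we find $\tau$ with
\[
\bigwedge_{i,j\le n}D_{i,j}(g_{i,j}\wedge\chi_{\tau(i,j)})\neq0.
\]
For $i<n$ we have $D_{i,j}=D_{i+1,j}\hh$ by G2. So $\chi_{\tau(i+1,j)}\wedge\hh\chi_{\tau(i,j)}\ne0$, and $\zeta=1$ gives $(\tau(i,j),\tau(i+1,j))\in H$. The conditions on $V$ and $c_0$ follow in the same way. Thus every square has a tiling.
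\end{proof}

\begin{lemma}\label{lem:baseupper}
$(\Base+\alpha)^{\ar}\subseteq(\PA+\pi)^{\ar}$.
\end{lemma}

\begin{proof}
We argue in $\ACA+\pi$, which is conservative over $\PA+\pi$. By K\"onig's lemma, there is a tiling of $\nat^2$. Let $X:=\nat^2$ be coloured by it, with $R_{\lm}$ empty. By Lemma~\ref{lem:frame}, $\alpha$ is valid at the root of $\mathcal{F}(X)$.

We claim that there are complete consistent extensions $Y_w$ of $\Q$ in $\lt$, for $w\ne\rho$, such that for every $A$,
\begin{equation}\label{eq:succ}
\T\corn{A}\in Y_w\iff A\in Y_u\text{ for all $u$ seen by $w$}.
\end{equation}
Each $w\neq\rho$ has finitely many descendants. So these requirements form an r.e.\ set of propositional conditions. By compactness, it is enough to satisfy \eqref{eq:succ} for $A$ in a finite set $\Sigma$. Fix a complete consistent extension $\Theta$ of $\Q$ in $\lnat$. By recursion on the height of $w$, let $\Sigma_w$ be the set of $A\in\Sigma$ lying in $Y_u$ for all $u$ seen by $w$. Let $Y_w$ consist of the sentences that turn into members of $\Theta$ when each $\T(t)$ is replaced by $\bigvee_{A\in\Sigma_w}t=\corn{A}$. This is a recursion on the finite sets $\Sigma_w$, and it proves the claim.

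Interpret $\T$ by the set $\bigcap_{w\ne\rho}Y_w$. Then $\Base$ holds. Given $\vec A$, make the letter $p_i$ true at $w\ne\rho$ iff $A_i\in Y_w$. By \eqref{eq:succ}, a modal formula $\beta$ holds at $w\ne\rho$ iff $\beta(\vec A)\in Y_w$. So $\T(\beta(\vec A))$ holds iff $\Box\beta$ holds at $\rho$. Hence $\forall\alpha$ holds.
\end{proof}

Theorem~\ref{thm:base} follows from Lemmata~\ref{lem:pi}, \ref{lem:baselower} and \ref{lem:baseupper}.

\section{The theories $\UI+\alpha$}

\subsection{Presentation}

With U-Inf, the restriction to $\Pi_1$-sentences disappears. Our main result is:

\begin{thm}\label{thm:main}
Let $S$ be an r.e.\ arithmetical theory with $\W^{\ar}\subseteq S$. From an index for $S$, one can compute a schema $\alpha(p)$ in one letter such that $(\UI+\alpha)^{\ar}=S$. If all members of $S$ are true, then $\UI+\alpha$ has a model of the form $(\nat,E)$.
\end{thm}

From now on there are no colours, so $k=4$ and the formula $\Grid$ is fixed. The tiles will instead be written in binary along the rows of the grid. Given a tile system $\mathcal{T}$ with $s$ tiles, put $m:=s+4$ and assign to each tile $c$ the word
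\[
w_c:=1\,1\,0^c\,1\,0^{s+1-c}
\]
of length $m$. In a concatenation of such words, $11$ occurs only where a word begins. Hence the words $w_c$ occur only at positions divisible by $m$.

Let $t_c(p):=\bigwedge_{n<m}\hh^n(\pm p)$, where the $n$-th conjunct has $p$ if the bit of $w_c$ at position $m-1-n$ is $1$, and $\neg p$ otherwise. Positions are counted from $0$. On the grid, $t_c$ says that the last $m$ values of $p$ in the current row spell $w_c$.

\begin{dfn}
$\kappa_{\mathcal T}(p)$ is the conjunction, over all tiles $c$, of:
\begin{description}
\item[(K1)] $g_{m-1,0}\to t_{c_0}$;
\item[(K2)] $\hh^mt_c\to\bigvee_{(c,c')\in H}t_{c'}$;
\item[(K3)] $\vv t_c\to\bigvee_{(c,c')\in V}t_{c'}$;
\item[(K4)] $\lm t_c\to\lm\bigvee_{c'\in F}t_{c'}$.
\end{description}
The schema $\alpha_{\mathcal T}(p)$ is
\[
(\Box p\to\Box\Box p)\ \wedge\ \Box\Grid(p)\ \wedge\ \Box(\lm p\to\lm\vv p)\ \wedge\ \neg\Box\kappa_{\mathcal T}(p).
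\]
\end{dfn}

Let $\theta(X)$ be an arithmetical formula whose only free variable is the set variable $X$. Apply Fact~\ref{fact:tiles}(2) to the sentence `some truth set $X$ satisfies $\neg\theta(X)$'. We write $\mathcal{T}_\theta$ for the resulting tile system, and $\alpha_\theta$ for $\alpha_{\mathcal{T}_\theta}$. Let $\mathrm{CT}_\theta$ be $\ACA$ plus `some truth set $X$ satisfies $\theta(X)$'. We will establish
\begin{equation}\label{eq:sandwich}
\mathrm{CT}_\theta^{\ar}\ \subseteq\ (\UI+\alpha_\theta)^{\ar}\ \subseteq\ (\W+\theta(\Tr))^{\ar},
\end{equation}
and then choose $\theta$ by diagonalization.

\subsection{Proof-theoretic analysis: lower bound}\label{sec:lower}

In this subsection, we prove the first inclusion.

\begin{thm}\label{thm:lower}
$\mathrm{CT}_\theta^{\ar}\subseteq(\UI+\alpha_\theta)^{\ar}$.
\end{thm}

Fix a model $\mathcal M$ of $\UI+\alpha_\theta$, with domain $M$. Numbers, sentences and formulae are understood in the sense of $\mathcal M$. By T-Intro, the sentences B2 and U-Inf are in $\T$. By B1 and B2, so are all their instances. In particular $\iota$ holds, and Section~\ref{sec:algebra} applies. The last conjunct of $\alpha_\theta$ gives $\neg\T\corn{\bot}$, so $\T_0$ is a truth set.

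Call a sequence $(a_n)_{n\in M}$ \emph{uniform} if there is a formula $\varphi(x)$ with $a_n=\varphi(\bar n)$ for all $n$. Double sequences are treated by pairing. Uniform sequences are closed under the Boolean operations.

\begin{lemma}\label{lem:complete}
Every uniform sequence has an infimum and a supremum. The operations $\Box,\hh,\vv,\lm$ send uniform sequences to uniform sequences. $\Box$, $\hh$ and $\vv$ preserve their infima, and $\hh$, $\vv$ and $\lm$ preserve their suprema.
\end{lemma}

\begin{proof}
Let $a_n=\varphi(\bar n)$. The sentence $\forall x\varphi$ is a lower bound. If $b\le a_n$ for all $n$, then $\T(\forall x(b\to\varphi))$ by U-Inf, so $b\le\forall x\varphi$. Thus $\forall x\varphi$ is the infimum, and dually $\exists x\varphi$ is the supremum.

The sequence $(\Box a_n)$ is uniform through the formula $\T(\varphi(\dot x))$. The instance of U-Inf for $\varphi$ is in $\T$, which says that $\bigwedge_n\Box a_n\le\Box\bigwedge_na_n$. The converse holds by monotonicity. So $\Dia$ preserves uniform suprema, and therefore so do $\hh,\vv,\lm$. Finally, for $d\in\{\hh,\vv\}$, \eqref{eq:func} gives
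\[
d\bigwedge_na_n=d1\wedge\neg\bigvee_nd\neg a_n=\bigwedge_nda_n.\qedhere
\]
\end{proof}

The next lemma says that the cells $g_{i,j}$ exhaust the algebra. Its first paragraph is McGee's argument \cite{mcgee85}, applied to $\hh$ in place of $\T$.

\begin{lemma}[Covering]\label{lem:cover}
If $b\wedge g_{i,j}=0$ for all $i,j$, then $b=0$.
\end{lemma}

\begin{proof}
The sentence $\hh^{n+1}A$ has the form $\chi_*\wedge\neg\T\corn{A'}$, where $A'$ depends primitive recursively on $n$ and $A$. So there is a formula $\eta(x,y)$ with $\eta(\bar n,\corn{A})=\hh^{n+1}A$ for all $n$ and $A$. By the diagonal lemma, there is a sentence $\gamma$ with
\[
\neg\gamma=\bigwedge_n\hh^{n+1}\gamma .
\]
Then $\neg\gamma\le\hh\gamma$. By Lemma~\ref{lem:complete}, also $\neg\gamma\le\bigwedge_n\hh^{n+2}\gamma=\hh\neg\gamma$. So $\neg\gamma=0$ by G1. Hence $\gamma=1$, and the displayed equation becomes $\bigwedge_n\hh^{n+1}1=0$. Likewise $\bigwedge_n\vv^{n+1}1=0$.

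Now let $b$ be as in the statement. For each $i$, induction on $j$ gives $b\wedge x_i\le\vv^j1$ for all $j$. So $b\wedge x_i=0$. Then induction on $i$ gives $b\le\hh^i1$ for all $i$. So $b=0$.
\end{proof}

Let $\mathcal X$ be the family of relations on $M$ that are definable, by standard formulae with parameters, from the arithmetical operations and $\T_0$. Since $\mathcal M$ satisfies $\PAT$, the sets in $\mathcal X$ form a model of $\ACA$ over $M$. We now transfer these sets to the grid.

\begin{dfn}
A sentence $a$ \emph{displays} $Z\subseteq M^2$ if $g_{i,j}\le a$ for all $(i,j)\in Z$, and $g_{i,j}\le\neg a$ for all $(i,j)\notin Z$.
\end{dfn}

\begin{lemma}\label{lem:display}
\leavevmode
\begin{enumerate}
\item Every $Z\subseteq M^2$ in $\mathcal X$ with $(0,0)\in Z$ is displayed by some sentence.
\item If $a$ displays $Z$, then $\hh a$ displays $\{(i+1,j)\mid(i,j)\in Z\}$ and $\vv a$ displays $\{(i,j+1)\mid(i,j)\in Z\}$. Displaying also commutes with the Boolean operations.
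\item If $a$ displays $M^2$, then $a=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For item 1, put $e:=\Dia1$. Say that $\varphi$ \emph{represents} a relation if $e\le\varphi(\bar n_1,\dots,\bar n_r)$ for all tuples in the relation, and $e\le\neg\varphi(\bar n_1,\dots,\bar n_r)$ for all other tuples. Atomic arithmetical formulae, with numerals for parameters, represent their extensions.

The set $\T_0$ is represented by `$x$ is an $\lnat$-sentence and $\T(x)$'. Indeed, if $A\in\T_0$, then $A=1$, so $\Box A=1$. If $A$ is an $\lnat$-sentence outside $\T_0$, then $A=0$, so $\Box A=\neg e$. For other numbers, $\Q$ refutes the first conjunct. Representable relations are closed under substitution of terms and the Boolean operations. By Lemma~\ref{lem:complete}, they are closed under quantification. So every relation in $\mathcal X$ is representable.

Let $\varphi$ represent $Z$. The double sequence $(g_{i,j})$ is uniform, through $\eta$ and its analogue for $\vv$. Put
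\[
a:=g_{0,0}\vee\bigvee_{i,j}\big(g_{i,j}\wedge\varphi(\bar\imath,\bar\jmath)\big).
\]
Then $g_{0,0}\le a$. For $(i,j)\neq(0,0)$, we have $g_{i,j}\le\hh1\vee\vv1\le e$. By disjointness, also $g_{i,j}\wedge a=g_{i,j}\wedge\varphi(\bar\imath,\bar\jmath)$. So $a$ displays $Z$.

For item 2, use Lemma~\ref{lem:cells}. If $g_{i,j}\le a$, then $g_{i+1,j}\le\hh a$. If $g_{i,j}\le\neg a$, then $g_{i+1,j}\le\hh\neg a\le\neg\hh a$. Finally, $g_{0,j}\le\neg\hh1\le\neg\hh a$. The case of $\vv$ is symmetric, and the Boolean cases are immediate. Item 3 is Lemma~\ref{lem:cover} for $\neg a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
It suffices to show that $\mathcal X$ contains no accepting tiling for $\mathcal{T}_\theta$. For then every truth set in $\mathcal X$ satisfies $\theta$, and $\T_0$ is such a set. So $(M,\mathcal X)$ is a model of $\mathrm{CT}_\theta$.

Suppose that $\tau\in\mathcal X$ is an accepting tiling. Let $Z$ be the set of $(i,j)$ such that the bit at position $i$ of $w_{\tau(0,j)}w_{\tau(1,j)}\cdots$ is $1$. Then $Z\in\mathcal X$ and $(0,0)\in Z$, so some sentence $a$ displays $Z$. We show that $\kappa_{\mathcal{T}_\theta}(a)=1$, contrary to the last conjunct of $\alpha_\theta$.

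By Lemma~\ref{lem:display}(2) and the choice of the words, $t_c(a)$ displays
\[
\{(mi+m-1,j)\mid\tau(i,j)=c\}.
\]
Also, $g_{m-1,0}$ displays $\{(m-1,0)\}$. Since $\tau$ is a tiling, the instances of K1, K2 and K3 at $a$ display $M^2$. So they equal $1$.

For K4, put $f:=\bigvee_{c'\in F}t_{c'}(a)$. By Lemmata~\ref{lem:cover} and \ref{lem:complete},
\[
\lm\,t_c(a)=\bigvee_{n,j}\lm\big(g_{n,j}\wedge t_c(a)\big).
\]
The terms with $n$ not of the form $mi+m-1$ are $0$. So let $n=mi+m-1$. Since $\tau$ is accepting and $F$ is closed under $V$, there is $j'\ge j$ with $\tau(i,j')\in F$. Then $g_{n,j'}\le f$. The third conjunct of $\alpha_\theta$ gives $\lm g_{n,r}\le\lm\vv g_{n,r}=\lm g_{n,r+1}$ for every $r$. By induction, $\lm g_{n,j}\le\lm g_{n,j'}\le\lm f$. Hence $\lm\,t_c(a)\le\lm f$, as required.
\end{proof}

\begin{remark}\label{rem:rel}
Apart from $\alpha_\theta$ and induction, the proof used only two properties of the formula $\T(x)$: that $\UI$ proves B1, B2 and U-Inf for it, and that $\UI$ is closed under its introduction rule. For any fixed sentence $B$, the formula $\T(B\to x)$ has both properties. So Theorem~\ref{thm:lower} remains true if, in $\forall\alpha_\theta$, we read $\Box A$ as $\T\corn{B\to A}$ throughout.
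\end{remark}

\section{Proof-theoretic analysis: upper bound}

This section proves the second inclusion in \eqref{eq:sandwich} and derives Theorem~\ref{thm:main}.

\begin{thm}\label{thm:upper}
$(\UI+\alpha_\theta)^{\ar}\subseteq(\W+\theta(\Tr))^{\ar}$. If $\theta(\Tr)$ is true, then $\UI+\alpha_\theta$ has a model of the form $(\nat,E)$.
\end{thm}

There are three steps:
\begin{enumerate}
\item On a converse well-founded frame of small rank, $\W$ assigns a model of $\UI$ to each point, and this model satisfies the schemata valid at that point (Lemma~\ref{lem:worlds}).
\item If $\theta(\Tr)$ holds, then $\alpha_\theta$ is valid at the root of one such frame (Lemma~\ref{lem:valid}).
\item A suitable choice of $\theta$ makes the arithmetical part of the theory equal to $S$ (Lemma~\ref{lem:diag}).
\end{enumerate}

\subsection{A possible-worlds interpretation}

The following construction is that of \cite{hlw} for converse well-founded frames. Take a primitive recursive frame with a primitive recursive rank function into $\omega^2$ that provably decreases along edges. In $\W$, we define sets $E_w$ and $Y_w$ of $\lt$-sentences such that:
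\begin{itemize}
\item $A\in E_w$ iff $A\in Y_u$ for all $u$ seen by $w$;
\item $Y_w$ satisfies Tarski's clauses for the structure $(\nat,E_w)$.
\end{itemize}
Whether $A\in Y_w$ is decided at stage $\omega\cdot\mathrm{rank}(w)+n$, where $n$ is the logical complexity of $A$. So arithmetical recursion along $\omega^3$ suffices.

\begin{lemma}\label{lem:worlds}
$\W$ proves the following for all $w$.
\begin{enumerate}
\item $(\nat,E_w)$ satisfies $\Base$ and U-Inf.
\item For each fixed theorem $A$ of $\UI$: $A\in Y_w$.
\item For each fixed schema $\alpha$: if $\alpha$ holds at $w$ under every valuation, then $\forall\alpha\in Y_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Induction holds in $(\nat,E_w)$ because $E_w$ is a set. Each $Y_u$ contains the theorems of $\Q$ and is closed under modus ponens and the $\omega$-rule. These properties pass to the intersection $E_w$, which gives item 1. Item 2 follows by induction on the derivation: if $A$ lies in every $Y_u$, then $\T\corn{A}$ lies in every $Y_w$.

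For item 3, given $\vec A$, make $p_i$ true at $u$ iff $A_i\in Y_u$. By induction on a modal formula $\beta$, it holds at $u$ iff $\beta(\vec A)\in Y_u$. So $\Box\beta$ holds at $w$ iff $\beta(\vec A)\in E_w$, and the claim follows.
\end{proof}

Let $X$ consist of $\nat^2$ and of new points $\ell_0,\ell_1,\dots$. Let $R_{\lm}$ relate $\ell_i$ to every point $(i,j)$ of the $i$-th column. Put $\mathcal G:=\mathcal F(X)$. The points $\ell_i$ have rank $\omega$, the root has rank $\omega+1$, and all other points have finite rank.

\begin{lemma}\label{lem:valid}
$\W+\theta(\Tr)$ proves that $\alpha_\theta$ holds at the root of $\mathcal G$ under every valuation.
\end{lemma}

\begin{proof}
The root sees every other point and is seen by none, so $\Box p\to\Box\Box p$ holds there. By Lemma~\ref{lem:frame}, $\Grid(p)$ holds at every other point. So does $\lm p\to\lm\vv p$, because if $p$ holds at $(i,j)$, then $\vv p$ holds at $(i,j+1)$.

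Suppose that $\kappa_{\mathcal{T}_\theta}$ held at every point other than the root. By K1 and K2, each point $(mi+m-1,0)$ satisfies some $t_c$. By K3, so does each point $(mi+m-1,j)$. The tile $c$ is unique, since the words are distinct. Call it $\tau(i,j)$. By K1--K3, $\tau$ is a tiling. By K4 at the points $\ell_{mi+m-1}$, it is accepting. So some truth set satisfies $\neg\theta$. This is impossible, since $\Tr$ is the only truth set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $A$ be a theorem of $\UI+\alpha_\theta$. By Lemmata~\ref{lem:worlds} and \ref{lem:valid}, $\W+\theta(\Tr)$ proves $A\in Y_\rho$. If $A$ is arithmetical, Tarski's clauses then yield $A$. If $\theta(\Tr)$ is true, the same lemmata show that $(\nat,E_\rho)$ is a model.
\end{proof}

\subsection{The choice of $\theta$}

It would not do to let $\theta(X)$ say that $S\subseteq X$, since our theory would then prove the consistency of $S$. We use a Rosser-style sentence instead, of a kind familiar from the study of partial conservativity \cite{lindstrom}. The idea of compressing an r.e.\ theory into one axiom by means of a truth predicate goes back to Craig and Vaught \cite{cv}.

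\begin{lemma}\label{lem:diag}
Let $\theta\mapsto U_\theta$ be a computable assignment of r.e.\ theories such that, for all $\theta$,
\[
\mathrm{CT}_\theta^{\ar}\subseteq U_\theta^{\ar}\subseteq(\W+\theta(\Tr))^{\ar}.
\]
From an index for an r.e.\ arithmetical theory $S\supseteq\W^{\ar}$, one can compute $\theta$ with $U_\theta^{\ar}=S$. If all members of $S$ are true, so is $\theta(\Tr)$.
\end{lemma}

\begin{proof}
Let $(\sigma_n)$ enumerate $S$, and let $(\varphi^\theta_n)$ enumerate $U_\theta^{\ar}$, primitive recursively in $n$ and $\theta$. By the diagonal lemma, choose $\theta$ such that $\ACA$ proves
\[
\theta(X)\leftrightarrow\forall n\,\big((\forall i\le n\ \varphi^\theta_i\in X)\to\sigma_n\in X\big).
\]
If all $\sigma_n$ are true, then so is $\theta(\Tr)$.

For each $n$, Tarski's clauses give $\mathrm{CT}_\theta\vdash\varphi^\theta_0\wedge\dots\wedge\varphi^\theta_n\to\sigma_n$. So $U_\theta$ proves this implication. It also proves the antecedent, and hence $\sigma_n$. Thus $S\subseteq U_\theta^{\ar}$.

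Conversely, fix $r$ and reason in $\W+\sigma_0+\dots+\sigma_{r-1}+\neg\varphi^\theta_r$. The implication in $\theta(\Tr)$ has a true consequent for $n<r$, and a false antecedent for $n\ge r$. So $\theta(\Tr)$ holds. By the hypothesis on $U_\theta$, we obtain $\varphi^\theta_r$, a contradiction. Thus $\W$ proves $\sigma_0\wedge\dots\wedge\sigma_{r-1}\to\varphi^\theta_r$. This sentence is in $S$, and therefore so is $\varphi^\theta_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorems~\ref{thm:lower} and \ref{thm:upper}, Lemma~\ref{lem:diag} applies to $U_\theta:=\UI+\alpha_\theta$. The standard model is given by Theorem~\ref{thm:upper}.
\end{proof}

\begin{corollary}
Each of $\KF$, $\mathrm{ID}_1$, second-order arithmetic and $\mathrm{ZFC}$ has the same arithmetical theorems as $\UI+\alpha$ for some schema $\alpha(p)$.
\end{corollary}

\begin{corollary}
The set of schemata $\alpha(p)$ such that $\UI+\alpha$ has a model $(\nat,E)$ is not arithmetical.
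\end{corollary}

\begin{proof}
Given an $\lnat$-sentence $\sigma$, apply Theorem~\ref{thm:main} to $(\W+\sigma)^{\ar}$. The resulting theory has such a model iff $\sigma$ is true.
\end{proof}

\section{The theories $\UI[\alpha]$}

In the systems of Friedman and Sheard, a rule applies to all theorems, including those derived from the optional axioms. The theories $\UI[\alpha]$ have exactly this format. Standard models are now too much to ask for. By Proposition~\ref{prop:gap}, a non-conservative $\UI[\alpha]$ proves $\neg\T\corn{\bot}$, and so it is $\omega$-inconsistent by McGee's theorem \cite{mcgee85}. The rest of Theorem~\ref{thm:main} survives, at the cost of a second letter.

\begin{thm}\label{thm:nec}
Let $S$ be an r.e.\ arithmetical theory with $\W^{\ar}\subseteq S$. Then there is a schema $\delta(p,r)$ such that $\UI[\delta]^{\ar}=S$.
\end{thm}

The obstacle is that our markers rely on points that see nothing, which such a theory rules out. We therefore use a Liar sentence to define a region, and relativize $\alpha_\theta$ to it. Put
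\[
\lambda:=(r\leftrightarrow\neg\Box r),\qquad b:=\Dia r\wedge\Dia\neg r,\qquad z:=\neg b\wedge\Box b.
\]
Let $\alpha_\theta^b$ result from $\alpha_\theta$ by replacing each $\Box(\cdot)$ with $\Box(b\to\cdot)$.

\begin{dfn}
The schema $\delta_\theta(p,r)$ is
\[
\Dia\top\ \wedge\ \Big(\Box\lambda\wedge\Box^2\lambda\wedge\Box^3\lambda\ \to\ (z\vee\Dia z)\wedge(z\to\Box\alpha^b_\theta)\Big).
\]
\end{dfn}

\subsection{Lower bound}

\begin{lemma}\label{lem:neclower}
$\mathrm{CT}_\theta^{\ar}\subseteq\UI[\delta_\theta]^{\ar}$.
\end{lemma}

\begin{proof}
Let $L$ be a sentence with $\Q\vdash L\leftrightarrow\neg\T\corn{L}$. Let $\xi$ be the sentence obtained from $\forall\alpha^b_\theta$ by instantiating the variable for $r$ with $L$. Take $\sigma\in\mathrm{CT}_\theta^{\ar}$. By Remark~\ref{rem:rel} with $B:=b(L)$, we have $\UI\vdash\xi\to\sigma$.

We now reason in $\UI[\delta_\theta]$. T-Intro yields $\Box^n\lambda(L)$ for $n=1,2,3$. Put $Z:=z(L)$. Then $\delta_\theta$ gives
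\[
Z\vee\Dia Z\qquad\text{and}\qquad Z\to\forall A\,\T(\alpha^b_\theta(A,L)).
\]
The instance of $\xi$ at the code of a sentence $A$ is $\Q$-equivalent to $\alpha^b_\theta(A,L)$. Its instances at other numbers are provable in $\Q$. So U-Inf gives $Z\to\Box\xi$. By T-Intro and B2, we get $Z\to\Box\sigma$. With $\Dia\top$, we get $Z\to\Dia\sigma$.

$\UI$ proves $\forall\vec x(\varphi(\vec x)\to\T(\varphi(\dot{\vec x})))$ for each $\lnat$-formula $\varphi$. This is shown by induction on its negation normal form, using U-Inf for the universal quantifier. For $\neg\sigma$, it gives $\Dia\sigma\to\sigma$. Hence $Z\to\sigma$ is a theorem. By T-Intro and B2, so is $\Dia Z\to\Dia\sigma$, and hence $\Dia Z\to\sigma$. From $Z\vee\Dia Z$ we conclude $\sigma$.
\end{proof}

\subsection{Upper bound}

For each $n$, we define a frame $\mathcal G_n$ with levels $0,\dots,n$. Level $i$ consists of a copy of $\mathcal G$, with root $\rho_i$, and of two further points $u_i,u_i'$. Every point of the copy additionally sees both $u_i$ and $u'_i$. The point $u_i$ sees only $u'_i$. For $i<n$, the point $u_i'$ sees only $\rho_{i+1}$, and $u_n'$ sees nothing. All ranks are below $\omega\cdot(n+2)$, so Lemma~\ref{lem:worlds} applies.

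\begin{lemma}\label{lem:necvalid}
For each $n$, $\W+\theta(\Tr)$ proves that $\delta_\theta$ holds under every valuation at every point of $\mathcal G_n$ of level less than $n$.
\end{lemma}

\begin{proof}
Let $w$ have level $i<n$. Clearly $\Dia\top$ holds at $w$. Assume that $\Box\lambda\wedge\Box^2\lambda\wedge\Box^3\lambda$ holds at $w$.

The formula $b$ fails at every $u_j$ and $u'_j$, since these points see at most one point. If $\lambda$ holds at $u_j$, then $r$ has different values at $u_j$ and $u'_j$, so $b$ holds throughout the $j$-th copy of $\mathcal G$. Now $u_{i+1}$ is reached from $w$ in two or three steps. So $b$ holds throughout copy $i+1$, and $z$ holds at $u_i'$. Since $w$ is $u'_i$ or sees it, $z\vee\Dia z$ holds at $w$.

If $w$ belongs to copy $i$, it sees $u_i$, so $b$ holds at $w$ and $z$ fails. If $w=u_i$, then $\Box b$ fails at $w$, and again $z$ fails. Finally, let $w=u'_i$. On copy $i+1$, relativizing to $b$ removes exactly the edges to $u_{i+1}$ and $u'_{i+1}$. So $\alpha^b_\theta$ holds at $\rho_{i+1}$ by Lemma~\ref{lem:valid}, and $\Box\alpha^b_\theta$ holds at $w$.
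\end{proof}

\begin{lemma}\label{lem:necupper}
$\UI[\delta_\theta]^{\ar}\subseteq(\W+\theta(\Tr))^{\ar}$.
\end{lemma}

\begin{proof}
We count applications of the rule, as in \cite{halbach94}. Fix a derivation of an arithmetical sentence $\sigma$ with fewer than $n$ applications of T-Intro, and work with $\mathcal G_n$. We claim that, if a sentence $A$ is derived with at most $j$ applications, then $\W+\theta(\Tr)$ proves $A\in Y_w$ for all $w$ of level less than $n-j$. For the axioms, this holds by Lemmata~\ref{lem:worlds} and \ref{lem:necvalid}. Logical inferences preserve it. For T-Intro, note that a point of level $i$ sees only points of level $i$ or $i+1$. Therefore $\W+\theta(\Tr)$ proves $\sigma\in Y_{\rho_0}$, and hence $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
By Lemmata~\ref{lem:neclower} and \ref{lem:necupper}, Lemma~\ref{lem:diag} applies to $U_\theta:=\UI[\delta_\theta]$.
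\end{proof}

\section{Concluding remarks}

We asked which arithmetical theories can be obtained from schemata about truth. The table collects our answers.

\begin{table}[H]
\centering
\begin{tabular}{|l|l|l|}
\hline
Theories & Arithmetical parts & Standard models \\ \hline
$\Base+\alpha$ & exactly $\PA+\pi$, for $\pi\in\Pi_1$ & whenever consistent \\ \hline
$\UI+\alpha$ & include all r.e.\ $S\supseteq\W^{\ar}$ & can be had for every true $S$ \\ \hline
$\UI[\alpha]$ & include all r.e.\ $S\supseteq\W^{\ar}$ & only if conservative over $\PA$ \\ \hline
\end{tabular}
\end{table}

Thus the bound $\mathrm{ID}_1$ reflects the particular principles that Friedman and Sheard chose, and not their form. Our schemata are long and artificial, and we do not propose them as principles of truth. What they show is that an axiom can treat all sentences alike, use only connectives and the truth predicate, and have a standard model, and still carry the whole arithmetical content of a strong theory. Anyone who wants to exclude McGee's trick by requiring axioms to be schematic needs some further requirement.

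Our description of the last two rows is not complete. We have not tried to optimize $\W$, and below it we have only the gap given by Proposition~\ref{prop:gap}.

\begin{op}
Which arithmetical theories not containing $\W^{\ar}$ are of the form $(\UI+\alpha)^{\ar}$?
\end{op}

The Covering Lemma needs U-Inf to hold inside the truth predicate as well as outside it. The strongest of the Friedman--Sheard theories lacks T-Intro, and relies instead on the principle T-Out, that is, $\T\corn{A}\to A$. This suggests a second question.

\begin{op}
Which arithmetical theories arise from adding a schema to $\Base$ with U-Inf and T-Out?
\end{op}

\end{document}
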